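\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
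\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rdim}{rdim}

\title{The Chow ring of the projective linear group\\ of a central simple algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A$ be a central simple algebra of degree $n$ and index $d$ over an
arbitrary field. We prove that the integral Chow ring of the variety
$\PGL_1(A)$ is generated by a divisor class $h$, with defining relations
$nh=0$ and $\binom{nd}{j}h^j=0$ for $j\ge 1$. This gives the Chow rings of
all adjoint groups of inner type $\mathrm A$. The main tool is a congruence
for monomial symmetric functions in the Chern roots of tautological bundles
on generalized Severi--Brauer varieties.
\end{abstract}

\section{Introduction}

Let $G$ be a semisimple algebraic group over a field $F$. For split $G$,
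A.~Grothendieck \cite{Gr58} presented the Chow ring of the variety $G$ as a
quotient of the Chow ring of the flag variety, and V.~Kac \cite{Kac85} made
the answer explicit modulo each prime. Quasi-split groups were treated by
A.~Ananyevskiy and N.~Geldhauser \cite{AG24}. This leaves the following
problem: what is the Chow ring of a group which has no Borel subgroup?

The first groups to consider are those attached to a central simple algebra.
Building on work of A.~Suslin \cite{Su91}, S.~Yagunov and M.~Rost,
N.~Karpenko and A.~Merkurjev showed in \cite{KM18} that for a division algebra
$D$ of prime degree $p$
$$
\CH(\SL_1(D))=\ZZ[z]/(pz,\,z^p),\qquad z\in\CH^{p+1}(\SL_1(D)).
$$
Algebras of prime index, and cycles of small codimension for other algebras,
are studied in \cite[\S10]{SK26}. To our knowledge, no complete computation
was available for algebras of arbitrary index, either for the simply connected
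or for the adjoint group.

We solve the problem for the adjoint groups, with no restriction on the field
or on the algebra. The group $\PGL_1(A)$ is the complement of the reduced norm
hypersurface in the projective space $\PP(A)$. Let $h$ be the restriction to
it of the hyperplane class.

\begin{thm}\label{main}
Let $A$ be a central simple algebra of degree $n$ and index $d$ over a field
$F$. Then
\begin{equation}\label{mainformula}
\CH(\PGL_1(A))=\ZZ[h]\Big/\Big(nh,\ \tbinom{nd}{j}h^j\ \ (j\ge 1)\Big).
\end{equation}
In other words, for $j\ge1$ the group $\CH^j(\PGL_1(A))$ is cyclic with
generator $h^j$, and for every prime $p$ its order $\delta_j$ has the $p$-adic
valuation
\begin{equation}\label{orders}
v_p(\delta_j)=\max\Big(0,\ \min\big(v_p(n),\ v_p(nd)-\lfloor\log_p j\rfloor\big)\Big).
\end{equation}
\end{thm}

\begin{rem}
For $d=1$ this is the classical presentation of $\CH(\PGL_n)$. For instance,
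the non-zero groups $\CH^j(\PGL_8)$, $j\ge 1$, have orders $8,4,4,2,2,2,2$.
For a division algebra of degree $8$ the order is $8$ for $1\le j\le 15$, it is
$4$ for $16\le j\le 31$, and it is $2$ for $32\le j\le 63$. In general
$$
\CH(\PGL_1(A))/p=\FF_p[h]/(h^{q}),\qquad q=p^{v_p(nd)}.
$$
For matrix algebras over the real quaternions and $p=2$, the number $q$ agrees
with the height of the one-dimensional cohomology class of the compact
projective symplectic group, found by P.~Baum and W.~Browder \cite{BB65}.
\end{rem}

\begin{rem}
The answer depends only on $n$ and $d$, and it determines both. Thus for a field
extension $L/F$ the map $\CH(\PGL_1(A))\to\CH(\PGL_1(A_L))$ is always
surjective, and it is bijective exactly when $\ind A_L=\ind A$.

Severi--Brauer varieties behave differently. Their Chow groups depend on the
exponent and on finer properties of the algebra (see \cite{Ka98}), and they are
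unknown in general. Yet the relations in \eqref{mainformula} come from cycles
on the generalized Severi--Brauer varieties of $A$.
\end{rem}

\begin{rem}
We also compute the Chow rings of products of the groups $\PGL_1(A)$ and of
groups such as $\GL_1(A)/\mu_m$ (Theorem~\ref{products}). Our method does not
cover the simply connected groups $\SL_1(A)$.
\end{rem}

We prove Theorem~\ref{main} in a more general form, for the variety of injective
homomorphisms between two $A$-modules, taken up to a scalar. This is a twisted
projective Stiefel variety; for the cohomology of the split ones see
\cite{AGMP99} and \cite{Wi13}. By localization, the relations are given by the
degrees of subvarieties of the locus of non-injective maps. The usual resolution
of determinantal varieties expresses these degrees as intersection numbers of
certain Chern classes with arbitrary cycles on generalized Severi--Brauer
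varieties.

The difficulty is to bound these numbers without knowing the cycles. For
algebras of prime degree, Chern classes of twisted tautological bundles were
studied in \cite{Za06} through their expansion in Schur functions. We expand in
monomial symmetric functions. Such a function is the push-forward, from a
variety of partial flags, of an Euler class times powers of top Chern classes of
tautological bundles. The coefficients of the expansion are products of binomial
coefficients, and they turn out to be divisible enough to make these powers
rational. As a result, each term can be estimated separately.

Section~\ref{prelim} fixes notation and collects the standard facts we need.
In Section~\ref{ideal} we describe the ideal of relations in terms of
generalized Severi--Brauer varieties. Section~\ref{stiefel} contains the
computation for twisted projective Stiefel varieties and the proof of
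Theorem~\ref{main}, up to one congruence, which is established in
Section~\ref{congruence}. The last section treats other groups of type
$\mathrm A$ and gives two applications.

\section{Preliminaries}\label{prelim}

Throughout, $A$ is a central simple $F$-algebra of index $d$, and $F_s$ is a
separable closure of $F$. A bar over a variety or a cycle denotes extension of
scalars to $F_s$. We write $(d,k)$ for the greatest common divisor, so that
$(d,0)=d$. Our references are \cite{Fu98} for intersection theory and
\cite[\S1]{KMRT98}, \cite{Ka01} for algebras and their flag varieties.

\begin{ntt}[Modules]
All $A$-modules are finitely generated right modules. The reduced dimension of
a module $M$ is $\rdim M=\dim_FM/\deg A$. Its possible values are the
non-negative multiples of $d$, and
$$
\dim_F\Hom_A(M,N)=\rdim M\cdot\rdim N.
$$
Fix an isomorphism of $A_{F_s}$ with a matrix algebra. Let $\cK$ be a vector
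bundle with a right $A$-action on an $F$-variety $Y$, with fibres of reduced
dimension $s$. Morita equivalence attaches to it a vector bundle $\cK^\flat$ of
rank $s$ on $\bar Y$. If $\rdim N=n$, then the vector bundle $\Hom_A(\cK,N)$ on
$Y$ becomes isomorphic over $F_s$ to the sum of $n$ copies of $(\cK^\flat)^\vee$.
\end{ntt}

\begin{ntt}[Flag varieties]\label{flags}
Let $M$ be a module of reduced dimension $a$, and let $s_1,\ldots,s_t$ be
positive integers with sum $r\le a$. We denote by $Y=\Fl(s_1,\ldots,s_t;M)$ the
variety of flags of submodules
$$
0=K_0\subset K_1\subset\dots\subset K_t\subset M,\qquad \rdim K_i/K_{i-1}=s_i .
$$
It is a twist of an ordinary flag variety by a $\PGL_a$-torsor. Let $\cK_i$ be
the bundle on $Y$ with fibres $K_i/K_{i-1}$, and put
$$
\eps_i=c_{s_i}\big((\cK_i^\flat)^\vee\big)\in\CH^{s_i}(\bar Y).
$$
For $t=1$ we get the generalized Severi--Brauer variety $\SB_r(M)$ of the
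algebra $\End_A(M)$. In this case we write $\cK$ for $\cK_1$.
\end{ntt}

\begin{ntt}[Rational cycles]\label{rational}
A class in $\CH(\bar Y)$ is called \emph{rational} if it comes from $\CH(Y)$.
Rational classes form a subring, which contains the Chern classes of vector
bundles defined over $F$. The group $\CH(\bar Y)$ is torsion-free, and the Galois
group acts on it trivially. Hence, if a class is rational over a finite separable
extension $L/F$, then its multiple by $[L:F]$ is rational over $F$, by transfer.
\end{ntt}

The extensions to which we apply the transfer are supplied by the following
well-known fact.

\begin{lem}\label{fields}
Let $e$ be a divisor of $d$. If $L/F$ is a finite extension such that
$\ind A_L$ divides $e$, then $d/e$ divides $[L:F]$. The greatest common divisor
of the degrees of the separable extensions with this property is $d/e$.
\end{lem}

\begin{proof}
The first assertion holds because $d$ divides $[L:F]\cdot\ind A_L$.

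For the second, fix a prime $p$. Let $E/F$ be a separable splitting field of $A$
of degree $d$, with Galois closure $\Omega$. Choose a Sylow $p$-subgroup $\Delta$
of $\Gal(\Omega/E)$ and a Sylow $p$-subgroup $\Gamma$ of $\Gal(\Omega/F)$
containing it. Then $[\Gamma:\Delta]=p^{v_p(d)}$. As $\Gamma$ is a $p$-group,
there is a subgroup $\Delta\subset\Pi\subset\Gamma$ with
$[\Pi:\Delta]=p^{v_p(e)}$. Put $L=\Omega^\Pi$. The field $\Omega^\Delta$ splits
$A$, so $\ind A_L$ divides $p^{v_p(e)}$. Finally, $v_p([L:F])=v_p(d/e)$.
\end{proof}

For Severi--Brauer varieties the next lemma is familiar from \cite{Ka95}.

\begin{lem}\label{cycles}
Let $Y$ be as in \ref{flags}, and let $1\le i\le t$.
\begin{enumerate}
\item[\rm(a)] For every $k\ge0$ the class $\frac{d}{(d,k)}\,\eps_i^k$ is rational.
\item[\rm(b)] The degree of a rational $0$-cycle on $\bar Y$ is divisible by
$\frac{d}{(d,s_i)}$.
\end{enumerate}
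\end{lem}

\begin{proof}
(a) Let $L/F$ be a finite separable extension such that $\ind A_L$ divides
$(d,k)$. There is an $A_L$-module $M_0$ of reduced dimension $k$. The top Chern
class of the bundle $\Hom_{A_L}((\cK_i)_L,M_0)$ on $Y_L$ becomes $\eps_i^k$ over
$F_s$. Now apply \ref{rational} and Lemma~\ref{fields}.

(b) If $L$ is the residue field of a closed point of $Y$, then $A_L$ has a module
of reduced dimension $s_i$. So $\ind A_L$ divides $(d,s_i)$, and
Lemma~\ref{fields} applies.
\end{proof}

\begin{ntt}[Monomial symmetric functions]\label{monomial}
Let $X=\SB_r(M)$, and let $x_1,\ldots,x_r$ be the Chern roots of
$(\cK^\flat)^\vee$. For a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_r\ge0)$
let $m_\lambda\in\CH^{|\lambda|}(\bar X)$ be the sum of the distinct monomials
obtained from $x_1^{\lambda_1}\cdots x_r^{\lambda_r}$ by permuting the variables.

Let $k_1,\ldots,k_t$ be the distinct numbers among $\lambda_1,\ldots,\lambda_r$,
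listed in any order, and let $s_1,\ldots,s_t$ be their multiplicities. Zero is
included in the list if it occurs. Let $\pi\colon\Fl(s_1,\ldots,s_t;M)\to X$ be
the map sending a flag to $K_t$, and let $T_\pi$ be its relative tangent bundle.
Both are defined over $F$. Over $F_s$ we have
\begin{equation}\label{push}
m_\lambda=\pi_*\big(\ctop(T_\pi)\cdot\eps_1^{k_1}\cdots\eps_t^{k_t}\big).
\end{equation}

To see this, let $\rho=\pi\circ\rho'$ be the bundle of complete flags in
$\cK^\flat$. Then $\ctop(T_\rho)=\prod_{i<j}(x_i-x_j)$. The classical formula for
the push-forward (see \cite{Br96}) says that
$$
\rho_*(f)=\sum_{w\in S_r}w\Big(f\big/\prod_{i<j}(x_i-x_j)\Big)
$$
for any polynomial $f$ in the $x_i$. Hence
$\rho_*(\ctop(T_\rho)f)=\sum_w w(f)$. For $f=\prod\eps_i^{k_i}$ the right hand
side is $s_1!\cdots s_t!\,m_\lambda$. The same formula, applied to the bundles
$\cK_i^\flat$, gives $\rho'_*(\ctop(T_{\rho'}))=s_1!\cdots s_t!$. So the left hand
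side is $s_1!\cdots s_t!\,\pi_*(\ctop(T_\pi)f)$. Since $\CH(\bar X)$ is
torsion-free, \eqref{push} follows.

The inclusion $K_1\subset M$ is a nowhere vanishing section of
$\Hom_A(\cK_1,M)$, so $\eps_1^a=0$. Taking $k_1=\lambda_1$ in \eqref{push}, we
find that $m_\lambda=0$ unless $\lambda_1<a$.
\end{ntt}

\begin{ntt}[Binomial coefficients]\label{binomial}
Let $1\le b\le m$. The identity $b\binom mb=m\binom{m-1}{b-1}$ shows that
\begin{equation}\label{binom}
v_p\tbinom mb\ge v_p(m)-v_p(b).
\end{equation}
By Lucas' theorem, equality holds if $b$ is a power of $p$ dividing $m$. The same
identity shows that $d/(d,b)$ divides $\binom mb$ whenever $d$ divides $m$; this
is trivially true for $b=0$ as well. By Kummer's theorem,
$v_p\binom{mq}{bq}=v_p\binom mb$ for every power $q$ of $p$.
\end{ntt}

\section{The ideal of relations}\label{ideal}

In this section we reduce the computation of the Chow ring to a question about
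intersection numbers on the varieties $\SB_r(M)$.

\begin{ntt}[Twisted projective Stiefel varieties]
Let $M$ and $N$ be $A$-modules of reduced dimensions $a$ and $n$, where
$0<a\le n$. Both numbers are multiples of $d$. Let $P$ be the projective space of
lines in $H=\Hom_A(M,N)$. It carries a tautological homomorphism
$$
\varphi\colon M\otimes\cO_P\to N\otimes\cO_P(1).
$$
Let $U=U(M,N)\subset P$ be the open subvariety on which $\varphi$ is fibrewise
injective, and let $Z$ be its complement. For $M=N=A$ we have $a=n=\deg A$ and
$U=\PGL_1(A)$.

Put $h=c_1(\cO_P(1))$. By the localization sequence
\begin{equation}\label{loc}
\CH(Z)\to\CH(P)\to\CH(U)\to0
\end{equation}
the homomorphism $\ZZ[h]\to\CH(U)$ is onto. We denote its kernel by $I$.
\end{ntt}

For $1\le r\le a$ let $\cE_r$ be the vector bundle $\Hom_A(\cK,N)$ of rank $rn$
on $X_r=\SB_r(M)$.

\begin{lem}\label{generators}
The ideal $I$ is generated by the elements
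\begin{equation}\label{gen}
\deg\big(c_\ell(\cE_r)\cdot z\big)\,h^{rn-\ell},
\end{equation}
where $1\le r\le a$, $0\le\ell\le\dim X_r$ and $z\in\CH_\ell(X_r)$.
\end{lem}

\begin{proof}
The variety $X_a$ is a point. So the elements with $r=a$ are the multiples of
$h^{an}$, which generates the kernel of $\ZZ[h]\to\CH(P)$.

Let $r<a$, and let $W_r\subset X_r\times P$ be the variety of pairs $(K,[f])$ with
$f(K)=0$. Restriction of homomorphisms gives a surjection
$H\otimes\cO_{X_r}\to\cE_r$, and $W_r$ is the projective bundle of its kernel.
By \cite[Example~3.2.17]{Fu98} the class of $W_r$ in $\CH(X_r\times P)$ is
$$
c_{rn}(\cE_r\boxtimes\cO_P(1))=\sum_i c_i(\cE_r)\times h^{rn-i}.
$$
By the projective bundle theorem, $\CH(W_r)$ is additively generated by the
restrictions of the classes $z\times h^b$, where $z\in\CH_\ell(X_r)$ and $b\ge0$.
The push-forward of such a restriction to $P$ equals
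$\deg(c_\ell(\cE_r)\cdot z)\,h^{rn-\ell+b}$.

The projection $W_r\to P$ has image in $Z$. A point of $Z$ with residue field $L$
is given by a non-zero, non-injective homomorphism $M_L\to N_L$. Its kernel lifts
the point to a point of some $W_r$ with the same residue field. Therefore the map
$\bigoplus_{r<a}\CH(W_r)\to\CH(Z)$ is onto, and the lemma follows from
\eqref{loc}.
\end{proof}

\section{Twisted projective Stiefel varieties}\label{stiefel}

We keep the notation of Section~\ref{ideal}. The general form of our result is
the following.

\begin{thm}\label{general}
Let $A$ be a central simple algebra of index $d$, and let $M$ and $N$ be
$A$-modules of reduced dimensions $0<a\le n$. Then $\CH(U(M,N))$ is the quotient
of $\ZZ[h]$ by the ideal $J$ generated by the elements
\begin{align}
(d,k)\binom nk\,h^{n-k},&\qquad 0\le k<a,\label{first}\\
\frac de\binom nk\,h^{e(n-k)},&\qquad 0\le k<a,\quad e\mid d.\label{second}
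\end{align}
\end{thm}

We have to show that $J=I$.

\paragraph{Proof ($J\subset I$)}
It is enough to prove that the elements \eqref{first} and \eqref{second} lie in
$I_{(p)}=I\otimes\ZZ_{(p)}$ for every prime $p$. Fix $p$, and fix $k$ with
$0\le k<a$.

We begin with \eqref{second}. Put $q=p^{v_p(e)}$. Let $L/F$ be a finite extension
such that $\ind A_L$ divides $q$, and let $M_0$ be an $A_L$-module of reduced
dimension $q$. Applying $\Hom_{A_L}(M_0,-)$ to $\varphi$, we obtain a subbundle
$$
\cO^{\oplus aq}\subset\cO(1)^{\oplus nq}
$$
on $U_L$. The quotient bundle has rank $(n-a)q$ and total Chern class
$(1+h)^{nq}$. Its Chern class of degree $(n-k)q$ vanishes, because $k<a$. Pushing
this relation forward to $U$ and using Lemma~\ref{fields}, we get
$$
\frac dq\binom{nq}{(n-k)q}h^{q(n-k)}\in I.
$$
By \ref{binomial}, this coefficient has the same $p$-adic valuation as the
coefficient in \eqref{second}. As $q\le e$, the element \eqref{second} lies in
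$I_{(p)}$.

Next consider \eqref{first}, and now put $q=p^{v_p(d)}$. If $q$ divides $k$, then
$(d,k)$ and $d$ have the same valuation, and we can use \eqref{second} with $e=1$.

Suppose that $q$ does not divide $k$. Let $k'+1$ be the least multiple of $q$
exceeding $k$. Then $k\le k'<a$, since $q$ divides $a$, and $k'$ is prime to $p$.
The variety $\bar X_1$ is a projective space of dimension $a-1$ with hyperplane
class $\eps_1$. Since $q$ divides $a-1-k'$, Lemma~\ref{cycles}(a) provides a cycle
$z\in\CH_{k'}(X_1)$ with $\bar z=u\,\eps_1^{a-1-k'}$, where $u$ is prime to $p$.
Over $F_s$ the total Chern class of $\cE_1$ is $(1+\eps_1)^n$. So
Lemma~\ref{generators} gives
\begin{equation}\label{kprime}
\tbinom n{k'}h^{n-k'}\in I_{(p)}.
\end{equation}
For $k\le j<k'$ the number $j$ is not divisible by $q$, while $n$ is. Hence
$v_p(n-j)=v_p(j)$. The identity $(j+1)\binom n{j+1}=(n-j)\binom nj$ now shows
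that the valuation of $j\binom nj$ is constant for $k\le j\le k'$. Thus
$$
v_p\Big((d,k)\tbinom nk\Big)=v_p\Big(k\tbinom nk\Big)
=v_p\Big(k'\tbinom n{k'}\Big)=v_p\tbinom n{k'}.
$$
As $n-k\ge n-k'$, it follows from \eqref{kprime} that the element \eqref{first}
lies in $I_{(p)}$.

\paragraph{Proof ($I\subset J$)}
Consider a generator \eqref{gen} of $I$. Over $F_s$ the total Chern class of
$\cE_r$ is $\prod_{i=1}^r(1+x_i)^n$. Expanding it in monomial symmetric functions,
we obtain
$$
\deg\big(c_\ell(\cE_r)\cdot z\big)=\sum_{|\lambda|=\ell}D_\lambda(z),
\qquad
D_\lambda(z)=\binom n{\lambda_1}\cdots\binom n{\lambda_r}\deg(m_\lambda\cdot\bar z).
$$
By \ref{monomial} we may restrict the sum to partitions with $\lambda_1<a$. We
show that $D_\lambda(z)h^{rn-\ell}\in J$ for each of them.

Let $k$ be one of the numbers $\lambda_1,\ldots,\lambda_r$, and let $s$ be the
number of times it occurs. In Section~\ref{congruence} we prove that
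\begin{equation}\label{cong}
D_\lambda(z)\equiv0\ \text{ modulo }\
\begin{cases}
(d,k)\dbinom nk&\text{if }s=1,\\[3mm]
\dfrac d{(d,s)}\dbinom nk&\text{if }s\ge2.
\end{cases}
\end{equation}
We have $k<a$ and
$$
rn-\ell=\sum_{i=1}^r(n-\lambda_i)\ge s(n-k).
$$
So for $s=1$ the element $D_\lambda(z)h^{rn-\ell}$ is a multiple of \eqref{first}.
For $s\ge2$ it is a multiple of \eqref{second} with $e=(d,s)$, because $e\le s$.
This proves Theorem~\ref{general}.\qed

\paragraph{Proof of Theorem~\ref{main}}
Fix a prime $p$, put $\alpha=v_p(n)$ and $\beta=v_p(d)$, and let $\nu(j)$ be the
right hand side of \eqref{orders}. The function $\nu$ is non-increasing.

Apply Theorem~\ref{general} with $M=N=A$ and put $b=n-k$. The ideal of relations
is generated by
$$
(d,b)\tbinom nb\,h^{b}\quad\text{and}\quad\tfrac de\tbinom nb\,h^{eb},
\qquad 1\le b\le n,\quad e\mid d.
$$
By \eqref{binom}, the valuations of these coefficients are at least
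$$
\min\big(\alpha,\ \alpha+\beta-v_p(b)\big)\quad\text{and}\quad\alpha+\beta-v_p(eb),
$$
respectively. They are also non-negative. Since $v_p(i)\le\lfloor\log_pi\rfloor$,
the coefficient of a generator of degree $i$ has valuation at least $\nu(i)$.
Hence $v_p(\delta_j)\ge\nu(j)$ for all $j\ge1$.

Conversely, $b=1$ gives the relation $nh=0$. For $\beta\le t\le\alpha+\beta$ take
$e=p^\beta$ and $b=p^{t-\beta}$. By \ref{binomial} this gives a relation of degree
$p^t$ whose coefficient has valuation exactly $\alpha+\beta-t$. Hence
$v_p(\delta_j)\le\nu(j)$, and \eqref{orders} is proved.

Finally, \ref{binomial} shows that the least valuation of $\binom{nd}{i}$ for
$1\le i\le j$ is $\max(0,\alpha+\beta-\lfloor\log_pj\rfloor)$. So $\delta_j$ is the
greatest common divisor of $n,\binom{nd}1,\ldots,\binom{nd}j$, which is
\eqref{mainformula}.\qed

\section{The proof of congruence (\ref{cong})}\label{congruence}

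It remains to establish the following statement.

\begin{lem}
Let $\lambda=(\lambda_1\ge\dots\ge\lambda_r\ge0)$ be a partition with
$\lambda_1<a$ in which a number $k$ occurs exactly $s\ge1$ times. Then
\eqref{cong} holds for every $z\in\CH_{|\lambda|}(X_r)$.
\end{lem}

\begin{proof}
List the distinct entries $k_1,\ldots,k_t$ of $\lambda$ so that $k_1=k$. Let
$s_1=s,s_2,\ldots,s_t$ be their multiplicities, and let
$$
\pi\colon Y=\Fl(s_1,\ldots,s_t;M)\to X_r
$$
be the projection from \ref{monomial}. Consider the class
$$
\theta=\pi^*(\bar z)\cdot\ctop(T_\pi)\cdot
\prod_{i=2}^t\binom n{k_i}^{s_i}\eps_i^{k_i}\ \in\ \CH(\bar Y).
$$
Its first two factors are rational. By \ref{binomial}, $d/(d,k_i)$ divides
$\binom n{k_i}$. So the remaining factors are rational by Lemma~\ref{cycles}(a),
and $\theta$ is rational.

Put $w=\deg(\eps_1^k\cdot\theta)$. By \eqref{push} and the projection formula,
\begin{equation}\label{Dw}
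D_\lambda(z)=\binom nk^{s}\,w.
\end{equation}
By Lemma~\ref{cycles}(a), the $0$-cycle $\frac d{(d,k)}\eps_1^k\cdot\theta$ is
rational. So Lemma~\ref{cycles}(b) gives
\begin{equation}\label{wcong}
\frac d{(d,k)}\,w\equiv0\ \text{ modulo }\ \frac d{(d,s)}.
\end{equation}

\smallskip\noindent\textbf{The case $s=1$.}
Here \eqref{wcong} says that $(d,k)$ divides $w$. By \eqref{Dw}, the number
$D_\lambda(z)$ is divisible by $(d,k)\binom nk$.

\smallskip\noindent\textbf{The case $s\ge2$.}
Since $d/(d,k)$ divides $\binom nk$, it follows from \eqref{wcong} that $d/(d,s)$
divides $\binom nk w$. The right hand side of \eqref{Dw} contains at least one more
factor $\binom nk$. So $D_\lambda(z)$ is divisible by $\frac d{(d,s)}\binom nk$.
\end{proof}

\section{Other groups of type $\mathrm A$ and applications}

An adjoint semisimple group of inner type $\mathrm A$ is a product of groups
$\PGL_1(A_i)$. Such products are the case $S=\Gm^t$ of the next result.

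\begin{thm}\label{products}
Let $A_1,\ldots,A_t$ be central simple $F$-algebras of degrees $n_i$ and indices
$d_i$. Let $S$ be a closed subgroup scheme of the centre $\Gm^t$ of
$\prod_i\GL_1(A_i)$, and let $G$ be the quotient of this product by $S$. Then
$\CH(G)$ is the quotient of $\ZZ[h_1,\ldots,h_t]$ by the ideal generated by
$$
n_ih_i,\qquad \tbinom{n_id_i}{j}h_i^j\quad(j\ge1),\qquad k_1h_1+\dots+k_th_t,
$$
where $1\le i\le t$ and $(k_1,\ldots,k_t)$ ranges over the characters of $\Gm^t$
that are trivial on $S$.
\end{thm}

\begin{proof}
Let $Z_i\subset\PP(A_i)$ be the reduced norm hypersurface. The group
$G'=\prod_i\PGL_1(A_i)$ is the complement in $\prod_i\PP(A_i)$ of the union of the
closed subsets $Z_i\times\prod_{j\ne i}\PP(A_j)$. By the projective bundle theorem,
the Chow group of such a subset is
$\CH(Z_i)\otimes\bigotimes_{j\ne i}\CH(\PP(A_j))$. Localization now gives
$\CH(G')=\bigotimes_i\CH(\PGL_1(A_i))$, and Theorem~\ref{main} computes the factors.

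The map $G\to G'$ is a torsor under the split torus $\Gm^t/S$. Thus $G$ is the fibre
product of the complements of the zero sections in the line bundles
$\cO(-k_1,\ldots,-k_t)$, where $(k_1,\ldots,k_t)$ ranges over a basis of the
character group of this torus. Passing to the complement of the zero section of a
line bundle factors the Chow ring by its first Chern class.
\end{proof}

For groups of outer type we obtain the answer away from the prime $2$.

\begin{cor}
Let $K/F$ be a separable quadratic field extension. Let $B$ be a central simple
$K$-algebra of degree $n$ and index $d$, with a unitary $K/F$-involution $\tau$.
For $j\ge 1$ the group $\CH^j(\PGU(B,\tau))\otimes\ZZ[\frac12]$ is zero if $j$ is
odd, and is isomorphic to $\ZZ[\frac12]/(\delta_j)$ if $j$ is even.
\end{cor}

\begin{proof}
Over $K$ the group becomes $\PGL_1(B)$. By transfer, the group in question is the
subgroup of Galois invariants in $\CH^j(\PGL_1(B))\otimes\ZZ[\frac12]$. The
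non-trivial element of $\Gal(K/F)$ acts by $g\mapsto\tau(g)^{-1}$. The semilinear map
$\tau$ preserves $\cO(1)$, while inversion exchanges $\cO(1)$ and $\cO(-1)$. So $h$
is sent to $-h$.
\end{proof}

We return to an algebra $A$ of degree $n$ and index $d$ over $F$. The numbers
$\delta_j$ control the zero divisors in linear subspaces of $A$. Recall that the
index of a variety is the greatest common divisor of the degrees of its closed
points.

\begin{cor}
Let $1\le j\le n^2-1$, let $L/F$ be a field extension, and let
$a_0,\ldots,a_j\in A_L$ be linearly independent. Then the index of the hypersurface
$$
\Nrd(y_0a_0+\dots+y_ja_j)=0
$$
in $\PP^j_L$ divides $\delta_j$. It equals $\delta_j$ if $(a_0,\ldots,a_j)$ is the
generic point of the affine space $A^{j+1}$ and $L$ is its residue field.
\end{cor}

\begin{proof}
The complement of the hypersurface maps linearly to $\PGL_1(A)$, so $\delta_jh^j$
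vanishes on it. By localization, the hypersurface carries a $0$-cycle of degree
$\delta_j$.

For the second assertion, let $T$ be the variety of injective linear maps
$u\colon F^{j+1}\to A$, so that $L=F(T)$. Consider the morphism
$$
g\colon T\times\PP^j\to\PP(A)\times\PP^j,\qquad(u,[y])\mapsto([u(y)],[y]).
$$
It identifies $T\times\PP^j$ with an open subset of the vector bundle whose fibre
over $([f],[y])$ consists of all linear maps sending $y$ into the line $[f]$. Let
$Z\subset\PP(A)$ be the reduced norm hypersurface. Our hypersurface is the generic
fibre of $g^{-1}(Z\times\PP^j)\to T$. Hence its Chow group is generated by the
pull-backs of classes $[V\times\Lambda]$, where $V$ is a subvariety of $Z$ and
$\Lambda$ is a linear subspace of $\PP^j$.

The image of such a pull-back in $\CH(\PP^j_L)$ is $\deg V$ times a power of the
hyperplane class. If it is a $0$-cycle, then $V$ has codimension at most $j$ in
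$\PP(A)$. In that case $(\deg V)h^j$ vanishes on $\PGL_1(A)$, so $\delta_j$ divides
$\deg V$.
\end{proof}

Our last application concerns the Skolem--Noether theorem over rings. Let $R$ be a
commutative $F$-algebra, and let $\sigma$ be an $R$-algebra automorphism of
$A\otimes R$. Then
$$
L_\sigma=\{x\in A\otimes R:\ xy=\sigma(y)x\ \text{ for all }y\in A\otimes R\}
$$
is an invertible $R$-module, which is free exactly when $\sigma$ is inner
(see \cite{RZ61}).

\begin{cor}
The module $L_\sigma$ can always be generated by $nd$ elements. If $n$ is a prime
power, then there are $R$ and $\sigma$ for which $L_\sigma$ cannot be generated by
fewer elements.
\end{cor}

\begin{proof}
Multiplication gives an isomorphism $L_\sigma\otimes_FA\cong R\otimes_FA$ of right
$A\otimes R$-modules. Applying $\Hom_A(M_0,-)$ for a simple $A$-module $M_0$, we get
$L_\sigma^{\oplus nd}\cong R^{\oplus nd}$. So $L_\sigma$ has $nd$ generators.

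Now let $\Spec R=\PGL_1(A)$, and let $\sigma$ be the universal automorphism. Then
$L_\sigma=\cO(-1)$. If this module has $m$ generators, then $\cO(1)^{\oplus m}$ has a
nowhere vanishing section, so $h^m=0$. When $n$ is a prime power, $h^{nd-1}\ne0$ by
Theorem~\ref{main}. Hence $m\ge nd$.
\end{proof}

\end{document}
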